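\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Statement}{Statement}
\newtheorem*{Corollary}{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\eps{\varepsilon}
\def\ka{\varkappa}
\def\G{{\mathcal G}}
\def\A{{\mathcal A}}
\def\R{{\mathbb R}}
\newcommand{\Sect}[1]{\par\bigskip\bigskip{\bf #1}\par\nopagebreak\medskip}
\newcommand{\Step}[1]{\par\medskip{\bf #1}\par\nopagebreak\medskip}

\begin{document}

{\bf UDC 517.984}

\begin{center}
{\large\bf The sharp rate and a criterion of equiconvergence\\
for the Sturm--Liouville operator\\ with a distribution potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
Let $u\in L_2[0,\pi]$ be a complex-valued function and let $q=u'$ be its
distributional derivative. We consider the Sturm--Liouville operator
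$$
Ly=l(y)=-y''+q(x)y
$$
in $L_2[0,\pi]$ with Birkhoff-regular boundary conditions, the principal
example being the Dirichlet conditions $y(0)=y(\pi)=0$. The definition of $L$
and the discreteness of its spectrum are due to A.~M.~Savchuk and
A.~A.~Shkalikov \cite{SSh1,SSh2}. Let $S_mf$ be the $m$th partial sum of the
expansion of $f$ in eigenfunctions and associated functions of $L$, let
$S_m^0f$ be the same sum for $u=0$, and put $B_m=S_m-S_m^0$. We ask when
$B_mf\to0$, and how fast.

For $q\in L_1$, the classical theorem of J.~D.~Tamarkin gives $\|B_mf\|_C\to0$
for every $f\in L_1$ (see \cite{DM} for the history). V.~A.~Vinokurov and
V.~A.~Sadovnichii \cite{VS} extended it to the Dirichlet problem with a real $u$
of bounded variation; further sufficient conditions are given in \cite{Sad2,DM}.
For arbitrary $u,f\in L_2$ and the Dirichlet conditions, I.~V.~Sadovnichaya
\cite{Sad} proved that
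\begin{equation}\label{old}
\|B_mf\|_C\le C_u\Big(\sum_{n\ge\sqrt m}|c_{n,0}|^2\Big)^{1/2}
+\|f\|_{L_2}\upsilon_u(m),
\end{equation}
where $c_{n,0}=\sqrt{2/\pi}\,(f,\sin nx)$ and $\upsilon_u(m)\to0$ at an
unspecified rate. For $u\in W_2^\theta$, $0<\theta<1/2$, she obtained
$\upsilon_u(m)=O(m^{-\theta/2+\eps})$ in \cite{Sad1}. P.~Djakov and B.~Mityagin
\cite{DM} studied the norms of $B_m$ for the Dirichlet, periodic and
antiperiodic conditions. For $u\in L_2$ they showed that
$\|B_m\|_{L_\mu\to L_\nu}\to0$ if $1<\mu\le\nu<\infty$ and $1/\mu-1/\nu<1/2$,
and they reached $\nu=\infty$ for smoother $u$. The widest range known to us is
that of Savchuk and Sadovnichaya \cite{SS} (see \cite{Sad3} for the Dirac
system). For regular conditions and $u\in L_\ka$, $\ka\ge2$, they proved that
$\|B_mf\|_{L_\nu}\to0$ for each $f\in L_\mu$, provided that
\begin{equation}\label{adm}
1/\ka+1/\mu-1/\nu\le1,\qquad(\ka,\mu,\nu)\ne(\infty,1,\infty).
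\end{equation}

We prove that, for every $u\in L_2$ and all regular conditions,
$$
\|B_m\|_{L_2\to C}\le C\,\omega_2(u,1/m)
$$
for large $m$, where $\omega_2$ is the integral modulus of continuity and $C$
does not depend on $u$. Thus the first term in \eqref{old} can be dropped, and
the second receives its optimal form. This follows from an asymptotic formula
for the kernel of $B_m$ with a uniformly small remainder (Theorem~1). The same
formula gives the sharp rate for every triple $(\ka,\mu,\nu)$ and every modulus
of continuity (Theorem~2). In particular, \eqref{adm} is necessary as well as
sufficient, it implies convergence in operator norm, and in the excluded case
equiconvergence fails even for some continuous $u$. On the other hand,
$B_mf\to0$ almost everywhere for all $u\in L_2$ and $f\in L_1$. Finally, we
describe all potentials for which Tamarkin's theorem remains true (Theorem~3).

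Several of our tools have been used in this subject before. The first-order
system for the quasi-derivative comes from \cite{SSh1,SSh2}. Splitting off the
part of the contour integral that is linear in the potential is central to
\cite{DM}. An inequality of Hardy--Hilbert type is the key step of \cite{Sad}.
For summable potentials, local rates involving the modulus of continuity of $q$
appear in \cite{Ku}.

\Sect{\S 1. Preliminary results.}

We write $\|\cdot\|_\mu$ for the norm in $L_\mu[0,\pi]$ and
$\|\cdot\|_{\mu\to\nu}$ for operator norms. Unless stated otherwise, constants
$C$ depend only on the boundary conditions and on the Lebesgue exponents
involved.

Put $y^{[0]}=y$, $y^{[1]}=y'-uy$ and $l(y)=-(y^{[1]})'-uy'$. The domain of $L$
consists of those $y$ for which $y$ and $y^{[1]}$ are absolutely continuous,
$l(y)\in L_2$, and $U_1(y)=U_2(y)=0$. Birkhoff regularity means that the
boundary forms can be taken as
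$$
U_j(y)=a_jy^{[k_j]}(0)+b_jy^{[k_j]}(\pi)+k_j\big(a_j'y(0)+b_j'y(\pi)\big),
\qquad k_j\in\{0,1\},
$$
with $(-1)^{k_2}a_1b_2\ne(-1)^{k_1}a_2b_1$. The case $k_1=k_2=0$ is the Dirichlet
problem. Let $L_0$ be the operator with $u=0$ and the same coefficients in
$U_j$, and let $G_0(x,t)=G_0(x,t;z)$ be the kernel of $(L_0-z^2)^{-1}$.
Throughout,
$$
\rho=m+\sigma,\qquad \tau=\operatorname{Im}z,\qquad
\Gamma_m=\{z:\ |z|=\rho,\ \tau\ge0\},
$$
where $\Gamma_m$ runs from $\rho$ to $-\rho$ and $\sigma$ is fixed by the
following form of Birkhoff's classical estimate.

\begin{Statement}
There are $\sigma\in(0,1)$ and $m_0\ge1$ such that for $m\ge m_0$ and
$z\in\Gamma_m$ the kernel $G_0$ exists and
\begin{equation}\label{G0}
G_0(x,t)=\frac i{2z}\Big(e^{iz|x-t|}+\sum_{j,k=0}^1R_{jk}(z)e^{iz(x_j+t_k)}\Big),
\qquad|R_{jk}(z)|\le C,
\end{equation}
where $x_0=x$, $x_1=\pi-x$, $t_0=t$, $t_1=\pi-t$. For the Dirichlet problem we
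can, and do, take $\sigma=1/2$ and $m_0=1$.
\end{Statement}

{\bf Proof.} Apply $z^{-k_1}U_1$ and $z^{-k_2}U_2$ in the variable $x$ to the
bracket in \eqref{G0}, and equate the coefficients of $e^{izt_k}$ to zero. This
gives a linear system for $R_{0k},R_{1k}$ with bounded coefficients and
right-hand side. Its determinant is $P(e^{i\pi z})+O(1/\rho)$, where $P$ is a
polynomial, and $P(0)\ne0$ by regularity. Choose $\sigma$ so that $P$ has no
zeros on the lines $e^{\pm i\pi\sigma}\R$. For $z\in\Gamma_m$ the point
$e^{i\pi z}$ lies in the closed unit disc, and its distance to these lines is at
most
$\pi e^{-\pi\tau}(\rho-|\operatorname{Re}z|)\le\pi\tau^2e^{-\pi\tau}/\rho\le C/\rho$.
So the determinant is bounded away from zero for large $m$. For the Dirichlet
problem it equals $1-e^{2\pi iz}$, which vanishes on no $\Gamma_m$ if
$\sigma=1/2$. \qed

\medskip
Let $d(x,t)=\min(|x-t|,\pi-|x-t|)$ be the distance on a circle of length $\pi$.
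Since $x_j+t_k\ge d(x,t)$, formula \eqref{G0} gives
\begin{equation}\label{G0est}
|z|^{1-j-k}\,|\partial_x^j\partial_t^kG_0(x,t)|\le Ce^{-\tau d(x,t)},
\qquad j,k\in\{0,1\},\quad x\ne t.
\end{equation}
If $\Phi\ge0$ is nonincreasing, then the inequality
$\sin\varphi\ge2\varphi/\pi$ on $[0,\pi/2]$ yields
\begin{equation}\label{arc}
\int_{\Gamma_m}\Phi(\tau)\,|dz|\le\pi\int_0^\rho\Phi(\tau)\,d\tau;
\qquad\text{hence}\quad
\int_{\Gamma_m}e^{-a\tau}|dz|\le\frac C{1/m+a},\quad a\ge0.
\end{equation}

The partial sums are the Riesz projectors
$$
S_m=-\frac1{\pi i}\int_{\Gamma_m}(L-z^2)^{-1}z\,dz,\qquad
S_m^0=-\frac1{\pi i}\int_{\Gamma_m}(L_0-z^2)^{-1}z\,dz,
$$
which collect the eigenvalues with $|\lambda|<\rho^2$. We shall see that
$B_m=S_m-S_m^0$ has a continuous kernel $B_m(x,t)$, so that it acts from $L_1$ to
$C$. Its main part will be the operator $T_m=T_m[u]$ with the continuous kernel
\begin{equation}\label{T}
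T_m(x,t)=-\frac1{\pi i}\int_{\Gamma_m}\int_0^\pi u(s)\,z\,\partial_s\Pi\;ds\,dz,
\qquad\Pi=G_0(x,s)G_0(s,t).
\end{equation}
It depends linearly on $u$. By \eqref{G0est},
\begin{equation}\label{Pi}
|z^2\Pi|+|z\,\partial_s\Pi|\le Ce^{-\tau(d(x,s)+d(s,t))}.
\end{equation}

For $g\ge0$ and $\eps\ge0$ we introduce a kernel symmetric in $x$ and $t$:
\begin{equation}\label{H}
H_\eps g(x,t)=\int_0^\pi\frac{g(s)\,ds}{\eps+d(x,s)+d(s,t)}
\le2\int_0^\pi\frac{g(s)\,ds}{\eps+d(x,s)+d(x,t)}.
\end{equation}

\begin{Statement}
Let $1<\ka<\infty$. For each $x$ and $\eps\ge0$, the last integral in \eqref{H},
as a function of $t$, has $L_\ka$ norm at most $C\|g\|_\ka$.
\end{Statement}

Indeed, $s\mapsto d(x,s)$ covers $[0,\pi/2]$ twice with unit speed. So this is
Hilbert's inequality: the kernel $1/(s+t)$ defines a bounded operator in
$L_\ka(0,\infty)$ (see \cite[Ch.~IX]{HLP}).

Let $\tilde u$ be the $2\pi$-periodic extension of $u$ that is even for the
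Dirichlet problem and odd for all other boundary conditions. We put
$$
\omega_\ka(u,\delta)=\sup_{|h|\le\delta}
\|\tilde u(\cdot+h)-\tilde u\|_{L_\ka[-\pi,\pi]}.
$$
Given $m$, we split $u$ by means of its Steklov average:
\begin{equation}\label{split}
p(x)=\frac m2\int_{-1/m}^{1/m}\tilde u(x+h)\,dh,\qquad v=u-p,\qquad
g=|v|+\frac{|p'|}m.
\end{equation}
Minkowski's inequality and the formula
$p'=\frac m2\big(\tilde u(\cdot+\frac1m)-\tilde u(\cdot-\frac1m)\big)$ give
\begin{equation}\label{g}
\|v\|_\ka\le\omega_\ka(u,1/m),\qquad\|g\|_\ka\le2\omega_\ka(u,1/m).
\end{equation}
If $\tilde u$ is odd, then $p(0)=p(\pi)=0$.

\Sect{\S 2. The main theorem.}

\begin{Theorem}
For any regular boundary conditions there are $\eps_0>0$ and $C$ with the
following property. Let $u\in L_2[0,\pi]$ be complex-valued, $m\ge m_0$ and
$\omega_2(u,1/m)\le\eps_0$. Then $L$ has no spectrum on the circle
$|\lambda|=\rho^2$, and
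\begin{gather}
\|B_m\|_{L_2\to C}\le C\,\omega_2(u,1/m),\label{main}\\
\max_{x,t\in[0,\pi]}|B_m(x,t)-T_m(x,t)|\le C\,\omega_2^2(u,1/m).\label{asym}
\end{gather}
For the Dirichlet problem, let $\{y_n\}$ be the eigenfunctions and associated
functions of $L$, ordered by increasing modulus of the eigenvalues, let
$\{w_n\}$ be the biorthogonal system, and let $c_n=(f,w_n)$. Then
$S_mf=\sum_{n=1}^mc_ny_n$, and for every $f\in L_2[0,\pi]$
\begin{multline}\label{prod}
\Big\|\sum_{n=1}^mc_ny_n(x)-\sum_{n=1}^m\sqrt{\frac2\pi}\,c_{n,0}\sin nx\Big\|_C\\
\le C\,\omega_2(u,1/m)\bigg[\Big(\sum_{n>m/2}|c_{n,0}|^2\Big)^{1/2}
+\frac1{\sqrt m}\sum_{n\le m/2}|c_{n,0}|\bigg].
\end{multline}
\end{Theorem}

{\bf Remark.} For each $u\in L_2$ the hypotheses hold for all large $m$. For the
Dirichlet problem and $u\in W_2^\theta$, $0<\theta\le1$, the cosine expansion of
$u$ shows that $\omega_2(u,\delta)\le C_\theta\delta^\theta\|u\|_{W_2^\theta}$.
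If also $f\in W_2^{\theta'}$, $0\le\theta'<1/2$, then \eqref{prod} gives the rate
$m^{-\theta-\theta'}$, uniformly on balls. The estimate of \cite{Sad1} gives
$m^{-\theta/2+\eps}+m^{-\theta'/2}$ for $\theta<1/2$.

\medskip
{\bf Proof of Theorem 1.} Write $\omega=\omega_2(u,1/m)$ and assume
$\eps_0\le1$. We use the splitting \eqref{split} and put $g_1=g+|v|^2/m$, so that
$\|g_1\|_1\le C\omega$. For $z\in\Gamma_m$ let
$Y=\big(y,\,z^{-1}(y'-vy)\big)^T$. Since $y'-vy=y^{[1]}+py$, the equation
$l(y)-z^2y=f$ is equivalent to
\begin{equation}\label{sys}
Y'=\begin{pmatrix}0&z\\-z&0\end{pmatrix}Y+QY-\begin{pmatrix}0\\f/z\end{pmatrix},
\qquad Q=\begin{pmatrix}v&0\\(p'-v^2)/z&-v\end{pmatrix}.
\end{equation}
Here $|Q|\le g_1$, where $|\cdot|$ is the operator norm of a matrix. The boundary
conditions, written in terms of $Y$, are the same as for $u=0$: either
$p(0)=p(\pi)=0$, or they do not involve $y^{[1]}$.

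\Step{Step 1 (the Green matrix).}

{\it If $\eps_0$ is small enough, the boundary value problem for \eqref{sys} is
uniquely solvable, and its Green matrix satisfies
$|\G(x,t)|\le Ce^{-\tau d(x,t)}$.}

For $Q=0$ the Green matrix is
$$
\G_0(x,t)=\begin{pmatrix}\partial_tG_0&-zG_0\\
z^{-1}\partial_x\partial_tG_0&-\partial_xG_0\end{pmatrix},\qquad x\ne t.
$$
Indeed, its columns satisfy the homogeneous system and the boundary conditions,
and by \eqref{G0} its jump at $x=t$ is the identity matrix. By \eqref{G0est},
$|\G_0|\le Me^{-\tau d(x,t)}$, where $M$ depends only on the boundary conditions.
The problem is equivalent to the integral equation
$Y=\G_0\big(QY-(0,f/z)^T\big)$ in $C[0,\pi]$. Choose $\eps_0$ so that
$M\|g_1\|_1\le1/2$. Then this equation has a unique solution, and
$$
\G=\sum_{n\ge0}\G_0(Q\G_0)^n,
$$
where products are compositions of operators. By the triangle inequality for $d$,
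the kernel of the $n$th term is at most $2^{-n}Me^{-\tau d(x,t)}$. This proves
the claim.

Thus $(L-z^2)^{-1}$ exists and has the kernel $-z^{-1}\G_{12}$, whence
\begin{equation}\label{B}
B_m(x,t)=\frac1{\pi i}\int_{\Gamma_m}(\G-\G_0)_{12}(x,t)\,dz.
\end{equation}
This function is continuous by dominated convergence.

\Step{Step 2 (asymptotics of the kernel).}

{\it Inequality \eqref{asym} holds.}

We substitute $\G-\G_0=\G_0Q\G_0+\G_0Q\G Q\G_0$ in \eqref{B}. Multiplying the
matrices and integrating by parts, we find
$$
-z^{-1}(\G_0Q\G_0)_{12}=\int_0^\pi\big(v\,\partial_s\Pi-p'\Pi+v^2\Pi\big)ds
=\int_0^\pi u\,\partial_s\Pi\,ds+\int_0^\pi v^2\Pi\,ds.
$$
There are no boundary terms, because $p$ or $\Pi$ vanishes at $s=0,\pi$. The
first integral on the right contributes exactly $T_m(x,t)$. By \eqref{Pi}, the
second contributes at most $C\|v\|_2^2\le C\omega^2$.

Put $\Phi_x(\tau)=\int_0^\pi g_1(s)e^{-\tau d(x,s)}ds$. By Step~1,
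$|\G_0Q\G Q\G_0|(x,t)\le C\Phi_x(\tau)\Phi_t(\tau)$. By Statement~2 and
\eqref{g},
\begin{equation}\label{Phi}
\int_0^\rho\Phi_x^2(\tau)\,d\tau\le
2\int_0^\pi\!\!\int_0^\pi\frac{g(s)g(s')\,ds\,ds'}{d(x,s)+d(x,s')}
+\frac{2\rho\|v\|_2^4}{m^2}\le C\omega^2.
\end{equation}
So \eqref{arc} and the Cauchy--Schwarz inequality bound the contribution of
$\G_0Q\G Q\G_0$ by $C\omega^2$ as well.

\Step{Step 3 (a pointwise majorant).}

{\it For all $n\ge m$, with the same function $g$,}
\begin{equation}\label{maj}
|B_n(x,t)|\le CH_{1/n}g(x,t)+C\omega^2.
\end{equation}

As above, $\int u\,\partial_s\Pi\,ds=\int(v\,\partial_s\Pi-p'\Pi)\,ds$. On
$\Gamma_n$ we have $|z|\ge m$, so \eqref{Pi} gives
$$
\Big|\int_0^\pi u\,z\,\partial_s\Pi\,ds\Big|
\le C\int_0^\pi g(s)e^{-\tau(d(x,s)+d(s,t))}ds.
$$
Hence $|T_n|\le CH_{1/n}g$ by \eqref{arc}. Since $\omega_2(u,1/n)\le\omega$, we
may apply \eqref{asym} with $n$ in place of $m$, and \eqref{maj} follows.

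Statement~2 and \eqref{g} now give $\sup_x\|B_m(x,\cdot)\|_2\le C\omega$, which is
\eqref{main}.

\Step{Step 4 (the Dirichlet problem).}

{\it The projector $S_m$ has rank $m$, and $\|B_m(\sin nt)\|_C\le C\omega/\sqrt m$
for $1\le n\le m/2$.}

Replace $u$ by $\xi u$, $0\le\xi\le1$. The series of Step~1 converges uniformly
in $\xi$, so $S_m$ depends continuously on $\xi$. Its rank is therefore that of
$S_m^0$, namely $m$.

For $n\le m/2$ we have
$\int_0^\pi G_0(s,t)\sin nt\,dt=\sin ns/(n^2-z^2)$ and $|n^2-z^2|\ge3\rho^2/4$.
So the integral of the second column of $\G_0(s,t)$ against $\sin nt$ is bounded
by $C/m$. Using $\G-\G_0=\G Q\G_0$ in \eqref{B}, and then \eqref{arc} and
\eqref{Phi}, we obtain
$$
|B_m(\sin nt)(x)|\le\frac Cm\int_0^\rho\Phi_x(\tau)\,d\tau
\le\frac{C\omega}{\sqrt m}.
$$

The assertion about the rank means that $S_mf=\sum_{n=1}^mc_ny_n$. To get
\eqref{prod}, apply the last estimate to the terms with $n\le m/2$ in the sine
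series of $f$, and \eqref{main} to the rest of the series. \qed

\Sect{\S 3. The case of arbitrary Lebesgue spaces.}

Let $2\le\ka\le\infty$, $1\le\mu,\nu\le\infty$ and $\alpha=1/\ka+1/\mu-1/\nu$. Put
$$
\Lambda_m=\begin{cases}
1&\text{if \eqref{adm} holds},\\
m^{\alpha-1}&\text{if }\alpha>1,\\
\ln(m+1)&\text{if }(\ka,\mu,\nu)=(\infty,1,\infty).
\end{cases}
$$

\begin{Theorem}
Let the boundary conditions be regular.

{\rm(a)} If $u\in L_\ka$ and $m$ is as in Theorem 1, then
$$
\|B_m\|_{\mu\to\nu}\le C\Lambda_m\,\omega_\ka(u,1/m).
$$
Under condition \eqref{adm} one also has
$\big\|\sup_{n\ge m}|B_nf|\big\|_\nu\le C\omega_\ka(u,1/m)\|f\|_\mu$.

{\rm(b)} This rate is sharp. Let $\Omega$ be a positive nondecreasing concave
function on $(0,1]$ with $\Omega(+0)=0$, and let $\beta_m>0$. Suppose that
$\|B_mf\|_\nu=O(\beta_m)$ for each $f\in L_\mu$ and each real $u\in L_\ka$ with
$\omega_\ka(u,\delta)=O(\Omega(\delta))$. Then $\Lambda_m\Omega(1/m)=O(\beta_m)$.
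\end{Theorem}

{\bf Proof of Theorem 2.}

\Step{Step 1 (the upper bound).}

We may assume $\mu\le\nu$, since otherwise replacing $\nu$ by $\mu$ does not
change $\Lambda_m$. Define $\gamma\in[1,\infty]$ by $1/\gamma=1-1/\mu+1/\nu$, so
that $\alpha-1=1/\ka-1/\gamma$. By Young's inequality for integral operators, a
symmetric kernel $k$ satisfies $\|k\|_{\mu\to\nu}\le\sup_x\|k(x,\cdot)\|_\gamma$.
There are three cases.

Condition \eqref{adm} means that $\gamma\le\ka$ and $\gamma<\infty$. Then
Statement~2, with the exponent $\max(\gamma,2)$, gives
$\|H_0g(x,\cdot)\|_\gamma\le C\|g\|_\ka$. Moreover, $H_{1/n}g\le H_0g$ for all
$n$.

If $\gamma>\ka$, then \eqref{H} and H\"older's inequality give
$H_{1/m}g(x,t)\le C\|g\|_\ka(1/m+d(x,t))^{-1/\ka}$. Hence
$\|H_{1/m}g(x,\cdot)\|_\gamma\le Cm^{\alpha-1}\|g\|_\ka$.

If $\gamma=\ka=\infty$, then $H_{1/m}g\le C\|g\|_\infty\ln(m+1)$.

Part (a) follows from \eqref{maj}, \eqref{g} and the inequality
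$\omega_2^2(u,1/m)\le C\omega_\ka(u,1/m)$.

\Step{Step 2 (reduction of part (b) to the linear term).}

In the rest of this proof constants may depend on $\Omega$ and $\{\beta_m\}$. Let
$X$ be the Banach space of functions $u$ that vanish outside $[\pi/2,3\pi/4]$ and
have finite norm
$\|u\|_X=\|u\|_\ka+\sup_{0<\delta\le1}\omega_\ka(u,\delta)/\Omega(\delta)$.

{\it Under the hypothesis of {\rm(b)}, for all $u\in X$ and $m\ge m_0$,}
\begin{equation}\label{BS}
\|T_m[u]\|_{\mu\to\nu}\le C\big(\beta_m+\Omega^2(1/m)\big)\|u\|_X.
\end{equation}

For a real $u\in X$ the Banach--Steinhaus theorem gives
$\|B_m\|_{\mu\to\nu}=O(\beta_m)$. By \eqref{asym},
$\|T_m[u]\|_{\mu\to\nu}=O(\beta_m+\Omega^2(1/m))$. By linearity this holds for
complex $u\in X$ too. A second application of the Banach--Steinhaus theorem, to
the bounded linear maps $u\mapsto T_m[u]$, proves \eqref{BS}.

\Step{Step 3 (test potentials).}

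{\it For every large $m$ there is $u\in X$, $u\ne0$, such that}
\begin{equation}\label{low}
\|T_m[u]\|_{\mu\to\nu}\ge C^{-1}\Lambda_m\Omega(1/m)\|u\|_X.
\end{equation}

Let $x,t\le\pi/2<s\le3\pi/4$. By \eqref{G0},
$z\,\partial_s\Pi=-\frac i2e^{iz(2s-x-t)}+O(e^{-\pi\tau/4})$. So for $u\in X$
$$
T_m(x,t)=-\frac1\pi\int u(s)\frac{\sin\rho(2s-x-t)}{2s-x-t}\,ds+O(\|u\|_1).
$$
For $10/\rho\le\ell\le\pi/4$ take
$$
u(s)=\phi(s-\pi/2)e^{2i\rho s},\qquad
\phi(r)=\max\big\{0,\min(1,\rho r,\rho(\ell-r))\big\}.
$$
Then $\|u\|_\ka\le\ell^{1/\ka}$ and $\|u'\|_\ka\le3\rho\ell^{1/\ka}$, so
$\omega_\ka(u,\delta)\le C\ell^{1/\ka}\min(1,m\delta)$. Concavity and
monotonicity give $\min(1,m\delta)\Omega(1/m)\le\Omega(\delta)$. Hence
$\|u\|_X\le C\ell^{1/\ka}/\Omega(1/m)$.

Let $x,t\in I=[\pi/2-\ell,\pi/2]$ and $b=\pi-x-t\in[0,2\ell]$. Then
\begin{equation}\label{pos}
-\operatorname{Im}\big(e^{-i\rho(x+t)}T_m(x,t)\big)
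=\frac1\pi\int_0^\ell\phi(r)\frac{\sin^2\rho(2r+b)}{2r+b}\,dr+O(\ell).
\end{equation}
Since $2r+b\le4\ell$ and $\rho\ell\ge10$, the first term on the right is at least
$1/40$. So there is $\ell_0\in(0,\pi/4]$, independent of $m$, such that the
right-hand side is at least $1/80$ when $\ell\le\ell_0$. For
$f(t)=e^{-i\rho t}\chi_I(t)$ we get $|T_mf|\ge\ell/80$ on $I$. Thus
$$
\|T_m[u]\|_{\mu\to\nu}\ge\tfrac1{80}\ell^{1+1/\nu-1/\mu}
\ge C^{-1}\ell^{1-\alpha}\Omega(1/m)\|u\|_X.
$$
This is \eqref{low} if we take $\ell=\ell_0$ under condition \eqref{adm}, and
$\ell=10/\rho$ when $\alpha>1$. For the triple $(\infty,1,\infty)$ take
$\ell=\ell_0$ and $x=t=\pi/2$. Then $b=0$, and the right-hand side of \eqref{pos}
is at least $C^{-1}\ln m$. Since $\|T_m\|_{1\to\infty}=\max|T_m(x,t)|$, we again
obtain \eqref{low}.

By \eqref{BS} and \eqref{low},
$\Lambda_m\Omega(1/m)\le C\beta_m+C\Omega^2(1/m)$. The last term is
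$o(\Lambda_m\Omega(1/m))$, and (b) follows. \qed

\begin{Corollary}
Let the boundary conditions be regular.

{\rm1)} If \eqref{adm} holds, then $\|B_m\|_{\mu\to\nu}\to0$ for every
$u\in L_\ka$.

{\rm2)} If \eqref{adm} fails, then $\limsup\|B_mf\|_\nu=\infty$ for some real
$u\in L_\ka$ and some $f\in L_\mu$. For $(\ka,\mu,\nu)=(\infty,1,\infty)$ the
function $u$ can be taken continuous.

{\rm3)} For all $u\in L_2$ and $f\in L_1$, $B_mf\to0$ almost everywhere.
\end{Corollary}

{\bf Proof.} For $\ka<\infty$, assertion 1) follows from (a), because
$\omega_\ka(u,\delta)\to0$. If $\ka=\infty$, then \eqref{adm} also holds with some
finite $\ka$. For 2), apply (b) with $\beta_m=1$ and
$\Omega(\delta)=(2-\ln\delta)^{-1/2}$. For 3), use the maximal inequality in (a)
with the triple $(2,1,2)$. \qed

\Sect{\S 4. The case of a summable function.}

By the Corollary, Tamarkin's theorem does not extend to all $u\in L_2$. We now
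find the potentials to which it does extend. For $x\in[0,\pi]$ and $0<r<\pi/2$
put
$$
V(x,r)=\begin{cases}
u(x+r)-u(x-r),&r<\min(x,\pi-x),\\
u(r+x)+u(r-x)-2u(r),&r>x,\\
2u(\pi-r)-u(2\pi-x-r)-u(x-r),&r>\pi-x.
\end{cases}
$$

\begin{Theorem}
Let $u\in L_2[0,\pi]$ and let the boundary conditions be regular. The following
are equivalent:

{\rm(i)} $\|B_mf\|_C\to0$ for every $f\in L_1[0,\pi]$;

{\rm(ii)} the kernels \eqref{T} are bounded uniformly in $m$, $x$ and $t$.

\noindent For the Dirichlet problem they are also equivalent to each of the
conditions
\begin{align*}
{\rm(iii)}\quad&\sup_{m,x}\Big|\sum_{n=1}^m
\Big(y_n(x)\overline{w_n(x)}-\frac2\pi\sin^2nx\Big)\Big|<\infty;\\
{\rm(iv)}\quad&\sup_{m,x}\Big|\int_0^{\pi/2}V(x,r)\frac{\sin(2m+1)r}r\,dr\Big|<\infty.
\end{align*}
\end{Theorem}

{\bf Remark.} By Theorem 2(a) and \eqref{asym}, condition (ii) holds if
$\omega_\ka(u,\delta)=O(\delta^{1/\ka})$ for some finite $\ka\ge2$, or if
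$\omega_\infty(u,\delta)=O(1/|\ln\delta|)$. By Theorem 2(b), none of these moduli
can be replaced by one of larger order. For the Dirichlet problem, the case
$\ka=2$ already covers functions of bounded variation, the space $W_2^{1/2}$, and
$u=\ln|x-x_*|$, $0<x_*<\pi$. In contrast, for
$u=\operatorname{sgn}(x-x_*)\ln|x-x_*|$ the integral in (iv) at $x=x_*$ equals
$-\pi\ln m+O(1)$. So Tamarkin's theorem holds for the regularized Coulomb
potential $1/(x-x_*)$ and fails for $1/|x-x_*|$.

\medskip
{\bf Proof of Theorem 3.} By \eqref{asym}, condition (ii) means that
$\|B_m\|_{L_1\to C}=O(1)$. This is necessary for (i) by the Banach--Steinhaus
theorem. It is sufficient because $L_2$ is dense in $L_1$ and \eqref{main} holds.

From now on we consider the Dirichlet problem. For $0\le a\le\pi/2$ put
$$
D_m(x,a)=\int_a^{\pi/2}V(x,r)\frac{\sin(2m+1)r}r\,dr.
$$

\Step{Step 1 (explicit form of the linear term).}

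{\it Let $c=(x+t)/2$ and $h=|x-t|/2$. Uniformly in $m$, $x$ and $t$,}
\begin{equation}\label{expl}
-2\pi T_m(x,t)=O(\|u\|_1)+D_m(c,h)-
\begin{cases}D_m(h,c),&c\le\pi/2,\\D_m(\pi-h,\pi-c),&c\ge\pi/2.\end{cases}
\end{equation}

Let $u_*$ be the odd $2\pi$-periodic extension of $u$, and let
$\Delta(c,r)=u_*(c+r)-u_*(c-r)$. This function is even and $2\pi$-periodic in $c$.
For $\tau>0$ the method of images gives
$$
G_0(s,t)=\frac i{2z}\sum_\xi\pm e^{iz|s-\xi|},\qquad
\xi=\pm t+2\pi j,\quad j\in\mathbb Z,
$$
which is odd and $2\pi$-periodic in each variable. We insert this series for both
factors of $\Pi$ and use the one for $G_0(x,s)$ to unfold the integral to $\R$:
\begin{align*}
\int_0^\pi u\,z\,\partial_s\Pi\,ds
&=-\frac1{4z}\sum_\xi\pm\int_\R u_*(s)\,\partial_se^{iz(|x-s|+|s-\xi|)}ds\\
&=-\frac i2\sum_\xi\pm\int_{|x-\xi|/2}^\infty
\Delta\Big(\frac{x+\xi}2,r\Big)e^{2izr}dr.
\end{align*}
For $\tau\ge1$ the range $r>\pi/2$ contributes $O(\|u\|_1e^{-\tau})$. Only
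$\xi=t,\,-t,\,2\pi-t$ contribute to the range $r<\pi/2$. Hence
\begin{equation}\label{W}
\int_0^\pi u\,z\,\partial_s\Pi\,ds
=-\frac i2\int_0^{\pi/2}W(r)e^{2izr}dr+O(\|u\|_1e^{-\tau}),
\end{equation}
where
$$
W(r)=\Delta(c,r)\chi_{r>h}-\Delta(h,r)\chi_{r>c}-\Delta(\pi-h,r)\chi_{r>\pi-c}.
$$
Formula \eqref{W} also holds on the part of $\Gamma_m$ with $\tau\le1$, since
there both integrals are $O(\|u\|_1)$ (see \eqref{Pi}). Integrating over
$\Gamma_m$, with $2\rho=2m+1$, we get
$$
-2\pi T_m(x,t)=\int_0^{\pi/2}W(r)\frac{\sin(2m+1)r}r\,dr+O(\|u\|_1).
$$
Now $V(x,r)=\Delta(x,r)-2u(r)\chi_{r>x}+2u(\pi-r)\chi_{r>\pi-x}$ and
$h\le c\le\pi-h$. Therefore $W=V(c,r)\chi_{r>h}-V(h,r)\chi_{r>c}$ for
$c\le\pi/2$, and $W=V(c,r)\chi_{r>h}-V(\pi-h,r)\chi_{r>\pi-c}$ for $c\ge\pi/2$.
This proves \eqref{expl}.

Since $V(0,r)=V(\pi,r)=0$, we have in particular
$-2\pi T_m(x,x)=D_m(x,0)+O(\|u\|_1)$. For large $m$ the sum in (iii) is
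$B_m(x,x)$. So \eqref{asym} shows that (ii) implies (iii), and that (iii) is
equivalent to (iv).

It remains to deduce (ii) from (iv). Assume that $|D_m(x,0)|\le A$ for all
$m\ge0$ and all $x$. By \eqref{expl}, it is enough to bound $D_m(x,a)$ uniformly
in $m$, $x$ and $a$.

\Step{Step 2 (local oscillation of $u$).}

Fix $\eta\in C_0^\infty(0,1)$ with integral $1$. For an interval
$J\subset[0,\pi]$ with left endpoint $s_J$ put
$\eta_J(s)=|J|^{-1}\eta((s-s_J)/|J|)$ and $u_J=\int u\eta_J\,ds$.

{\it For all intervals $I\subset J\subset[0,\pi]$ with $|J|\le2$ and all
$k\in\R$,}
\begin{equation}\label{osc}
\Big|\int_I(u(s)-u_J)e^{iks}ds\Big|\le CA|J|.
\end{equation}

We use the Wiener norm $\|\phi\|_\A=\frac1{2\pi}\|\hat\phi\|_{L_1(\R)}$. It is
submultiplicative, and it is invariant under affine changes of variable and under
multiplication by $e^{iks}$. Let $\phi$ be an odd function supported in $[-1,1]$,
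with Lipschitz derivative. On $[0,\pi/2]$ we have
$\phi(r)=\sum_{m\ge0}\phi_m\sin(2m+1)r$ with $\sum m|\phi_m|<\infty$, so the series
for $\phi(r)/r$ converges uniformly. Also
$\sum|\phi_m|\le C\sum|\hat\phi(2m+1)|\le C\|\phi\|_\A$, because
$2\pi\hat\phi=\hat\phi*\hat\zeta$. Here and below $\zeta\in C_0^\infty(-2,2)$ is a
fixed even function equal to $1$ on $[-1,1]$. Termwise integration gives
\begin{equation}\label{pm}
\Big|\int_0^1V(x,r)\frac{\phi(r)}r\,dr\Big|\le CA\|\phi\|_\A.
\end{equation}

Let $\psi\in C_0^\infty(J)$. The substitution $s=c+r$, $s'=c-r$ yields
\begin{align*}
\int(u-u_J)\psi\,ds&=\iint\big(u(s)-u(s')\big)\psi(s)\eta_J(s')\,ds\,ds'\\
&=2\int_J\int_0^{|J|/2}V(c,r)F_c(r)\,dr\,dc,
\end{align*}
where $F_c(r)=\psi(c+r)\eta_J(c-r)-\psi(c-r)\eta_J(c+r)$. We have used that
$c\pm r\in J$ whenever $F_c(r)\ne0$. The function $F_c$ is smooth and odd, and
$\|F_c\|_\A\le C\|\psi\|_\A/|J|$. On its support $|r|=R-\max(R-|r|,0)$ with
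$R=|J|/2$, and $\max(R-|r|,0)$ has Wiener norm $R$. So $\phi(r)=|r|F_c(r)$ may be
used in \eqref{pm}, and $\|\phi\|_\A\le C\|\psi\|_\A$. We conclude that
\begin{equation}\label{sm}
\Big|\int(u-u_J)\psi\,ds\Big|\le CA|J|\,\|\psi\|_\A.
\end{equation}

Taking $\psi=\eta_I$, we get $|u_I-u_J|\le CA$ when $I\subset J$ and
$|I|\ge|J|/2$. By iteration, $|u_I-u_J|\le CA\big(1+\ln(|J|/|I|)\big)$ for every
$I\subset J$. Now take a smooth dyadic partition of unity $\{\psi_j\}_{j\in\mathbb Z}$
on the interior of $I$, refining towards its endpoints. Thus
$0\le\psi_j\in C_0^\infty(I_j)$, the intervals $I_j\subset I$ have lengths
comparable to $2^{-|j|}|I|$, and $\|\psi_j\|_\A\le C$. Applying \eqref{sm} to
$I_j$ and $\psi_je^{iks}$, we bound the left-hand side of \eqref{osc} by
$$
\sum_j|I_j|\big(CA+|u_{I_j}-u_J|\big)
\le CA\sum_j|I_j|\Big(1+\ln\frac{|J|}{|I_j|}\Big)\le CA|J|.
$$

\Step{Step 3 (the truncated integrals).}

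{\it For all $m$, $x$ and $a$ one has $|D_m(x,a)|\le C(A+\|u\|_1)$.}

For $a>1/2$ this is clear, so let $0<a\le1/2$. We first check that
\begin{equation}\label{Vosc}
\Big|\int_IV(x,r)e^{ikr}dr\Big|\le CAa
\end{equation}
for every interval $I\subset[a,2a]$ and every $k\in\R$. Let $x\le\pi/2$; the other
case is symmetric. Split $I$ at $r=x$. On each part, $V$ is a linear combination
of functions $u(\pm r+\mathrm{const})$ whose coefficients sum to zero. The
arguments lie in $J=[x-2a,x+2a]\cap[0,\pi]$ for $r<x$, and in $J=[0,4a]$ for
$r>x$. So we may replace $u$ by $u-u_J$, and \eqref{Vosc} follows from
\eqref{osc}.

With $k=2m+1$ write
$$
D_m(x,0)-D_m(x,a)=\int_0^{2a}V(x,r)\frac{\zeta(r/a)\sin kr}r\,dr
-\int_a^{2a}V(x,r)\sin kr\,\frac{\zeta(r/a)}r\,dr.
$$
The first integral is at most $CA$ in modulus, by \eqref{pm} with
$\phi(r)=\zeta(r/a)\sin kr$. The function $\zeta(r/a)/r$ has maximum modulus and
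variation at most $C/a$ on $[a,2a]$. So integration by parts and \eqref{Vosc}
bound the second integral by $CA$ as well. This proves the claim, and with it
(ii). \qed

\end{document}
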